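\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\laa}{\langle\!\langle}
\newcommand{\raa}{\rangle\!\rangle}
\newcommand{\rmu}{{r^{-1}}}
\newcommand{\smu}{{s^{-1}}}
\newcommand{\tmu}{{t^{-1}}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\cspn}{\overline{span}}
\DeclareMathOperator{\supp}{supp}


\begin{document}

\title[Morita equivalence for weakly proper Fell bundles]{An elementary proof of Morita equivalence\\ for weakly proper Fell bundles}
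\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferraro proved that if a Fell bundle is weakly proper with respect to a free partial action, then each of its exotic cross sectional C*-algebras is Morita equivalent to the corresponding fixed point algebra.
We give a short proof, which includes the construction of the bimodule and uses no imprimitivity theorem and no representation theory.
The inner product is positive because it is a limit of explicit squares, and it is full by the Stone--Weierstrass Theorem.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

When a locally compact Hausdorff (LCH) group $G$ acts freely and properly on a LCH space $X$, Green's Theorem \cite{Gr77,Rf82} gives a Morita equivalence between $C_0(X)\rtimes G$ and $C_0(X/G)$.
Rieffel \cite{Rf90} found a noncommutative counterpart for reduced crossed products, with a generalized fixed point algebra in place of $C_0(X/G)$.
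Buss and Echterhoff \cite{BE14} treated full and exotic crossed products of weakly proper actions.
Ferraro \cite[Section 3]{Fe21} then extended the equivalence to weakly proper Fell bundles, saturated or not.
His theorem is the subject of this note.

The theorem requires three things: a module with a $C_c(\cB)$-valued inner product, positivity of that inner product in $C^*(\cB)$, and density of the span of its values.
In \cite{Fe21} the last two are imported from the commutative theory of \cite{Rf82,Rf90}, where density is proved by building a special approximate identity out of inner products.
That theory is applied to an enveloping action, cut down to a hereditary subalgebra, and transferred to $\cB$; for positivity the transfer goes through an extension lemma for representations.
A second proof in \cite{Fe21}, by tensor products, also starts from Green's Theorem.
So do the arguments for group actions in \cite[Section 2]{BE14} and \cite[Lemma C.1]{HRW05}.

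We replace the commutative theory by two short lemmas on continuous functions, which hold directly for partial actions.
Lemma \ref{lem:squares} writes an inner product as a limit of elements $k^**k$.
Lemma \ref{lem:SW} approximates the product of an inner product and a function on $G$ by a sum of inner products.
Neither mentions a C*-completion, so both pass to $\cB$ by a pointwise estimate.
The module itself is handled with isometries from the fibres of $\cB$ into the unit fibre.
These reduce the module identity, proved in \cite{Fe21} with iterated limits over approximate units, to one line of algebra.

The ingredients have precedents.
The link between freeness and uniform density of the products $u(p)v(\tmu p)$ underlies Ellwood's characterization of principal actions \cite{El00}.
For $X=G$, density of these products is a familiar step in the Stone--von Neumann Theorem \cite[Theorem 3.3.8]{Su25}.
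Lemma \ref{lem:squares} is a variant of the standard cut-off projection; see \cite{EE11}, where Green's Theorem is recovered from that projection and a structure theorem for the crossed product.
Identifying fibres with subspaces of the unit fibre is an idea used in \cite{Ex97}, and our isometries occur implicitly in \cite{Fe21} (Remark \ref{rem:same}).
From \cite{Fe21} we keep the definitions, the statements of Lemmas \ref{lem:envelope} and \ref{lem:action}, the way associativity is deduced, and the use of the density criterion \cite[II.14.6]{FD88}.
Our contribution is the resulting direct proof, in which none of these results is assumed.

Sections \ref{sec:partial} and \ref{sec:bundles} describe the setting and introduce the isometries.
Section \ref{sec:fixed} treats the commutative case, builds the module and ends with Ferraro's theorem, Theorem \ref{thm:main}, which we obtain with additional control of supports.

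\section{Proper partial actions}\label{sec:partial}

Throughout, $G$ is a LCH group with unit $e$, a left Haar measure and modular function $\Delta$, so that $\int_G \psi(t)\,dt=\int_G\Delta(t)^{-1}\psi(\tmu)\,dt$.
No countability assumption is made.

Let $\sigma=(\{X_t\}_{t\in G},\{\sigma_t\}_{t\in G})$ be a topological partial action of $G$ on a LCH space $X$.
By \cite[Theorem 1.1]{Ab03} it has an enveloping action.
This is a continuous action $(t,p)\mapsto tp$ on a topological space $Y$ containing $X$ as an open subset, such that $Y=GX$, $X_t=X\cap tX$ and $\sigma_t(p)=tp$ for $p\in X_\tmu$.

\begin{definition}
Put $\Gamma_\sigma:=\{(t,p)\in G\times X\colon p\in X_\tmu\}$.
We call $\sigma$ \emph{proper} if the map $\Gamma_\sigma\to X\times X$, $(t,p)\mapsto(\sigma_t(p),p)$, is proper, and \emph{free} if $\sigma_t(p)=p$ forces $t=e$.
\end{definition}

\begin{lemma}\label{lem:envelope}
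If $\sigma$ is proper, then $Y$ is LCH and $G$ acts properly on it.
If $\sigma$ is free, then $G$ acts freely on $Y$.
\end{lemma}
\begin{proof}
Define $F\colon G\times Y\to Y\times Y$ by $F(t,p)=(tp,p)$, and note that $F^{-1}(X\times X)=\Gamma_\sigma$.
If $\sigma$ is proper, then over the LCH space $X\times X$ the map $F$ is closed and has compact fibres.
The same holds over each $sX\times rX$, since $F(st\rmu,rp)=(stp,rp)$.
These open sets cover $Y\times Y$, so $F$ is closed with compact fibres, and hence proper.
The diagonal $F(\{e\}\times Y)$ is closed, so $Y$ is Hausdorff.
It is locally compact because the translates of $X$ cover it.
For the last claim, every stabilizer is conjugate to that of a point of $X$.
\end{proof}

From now on $\sigma$ is proper.
For a function $f$ on $Y$ we write $\theta_t(f)(p):=f(\tmu p)$.
Each $C_0(X_t)$ is regarded as an ideal of $C_b(Y)$, by extending functions by zero.

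\section{Weakly proper Fell bundles}\label{sec:bundles}

Our conventions on Fell bundles $\cB=\{B_t\}_{t\in G}$ are those of \cite[Chapter VIII]{FD88}.
Each $B_t$ is a Hilbert $B_e$-module with inner product $c^*d$, so
\[
B_t=\cspn B_tB_t^*B_t=\cspn B_eB_t.
\]
The space $C_c(\cB)$ of compactly supported continuous sections carries the norms $\|\cdot\|_\infty$ and $\|\cdot\|_1$.
It is a *-algebra under convolution and the involution $k^*(t)=\Delta(t)^{-1}k(\tmu)^*$.
We use convolution in the forms
\begin{equation}\label{eq:conv}
(l*k)(t)=\int_G\Delta(r)^{-1}l(t\rmu)k(r)\,dr,\qquad (k^**k)(t)=\int_G k(s)^*k(st)\,ds.
\end{equation}

The semidirect product bundle $\cA_\sigma$ has fibres $A_t=C_0(X_t)\delta_t$, the topology inherited from $C_0(X)\times G$, and the operations
\[
(f\delta_s)(g\delta_t)=f\theta_s(g)\delta_{st},\qquad (g\delta_t)^*=\theta_\tmu(\bar g)\delta_\tmu .
\]

\begin{definition}[\cite{Fe21}]\label{def:wp}
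A Fell bundle $\cB$ is \emph{weakly proper} with respect to $\sigma$ if it is equipped with a map $\cA_\sigma\times\cB\to\cB$, $(\alpha,c)\mapsto\alpha\cdot c$, with the following properties.
\begin{enumerate}
\item It sends $A_s\times B_t$ into $B_{st}$, linearly in the first variable.
\item $\alpha\cdot(\beta\cdot c)=(\alpha\beta)\cdot c$ and $(\alpha\cdot c)^*d=c^*(\alpha^*\cdot d)$ for $\alpha,\beta\in\cA_\sigma$ and $c,d\in\cB$.
\item $\alpha\mapsto\alpha\cdot b$ is continuous for each $b\in B_e$.
\item $\cspn\,(A_tA_\tmu)\cdot B_e=\cspn B_tB_t^*$ for each $t\in G$.
\end{enumerate}
\end{definition}

We fix such a bundle for the rest of the note.

\begin{lemma}\label{lem:action}
The maps $A_s\times B_t\to B_{st}$ are bilinear, and
\[
\|\alpha\cdot c\|\le\|\alpha\|\|c\|,\qquad \alpha\cdot(cd)=(\alpha\cdot c)d,\qquad B_t=\cspn A_t\cdot B_e .
\]
\end{lemma}
\begin{proof}
By (2), each $\alpha\in A_s$ acts as an adjointable, hence linear, map $B_t\to B_{st}$.
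Moreover $A_e$ acts on $B_t$ through a *-homomorphism, so $\|\alpha\cdot c\|^2=\|c^*(\alpha^*\alpha\cdot c)\|\le\|\alpha\|^2\|c\|^2$.
Next, $(\alpha\cdot(cd))^*z=d^*c^*(\alpha^*\cdot z)=((\alpha\cdot c)d)^*z$ for all $z\in\cB$.
Taking $z=\alpha\cdot(cd)-(\alpha\cdot c)d$ gives $z^*z=0$.
Finally, by (4),
\[
B_t=\cspn B_tB_t^*B_t\subset\cspn A_t\cdot(A_\tmu\cdot B_t)\subset\cspn A_t\cdot B_e.\qedhere
\]
\end{proof}

In particular $f\mapsto(b\mapsto f\delta_e\cdot b)$ is a non degenerate *-homomorphism $C_0(X)\to M(B_e)$.
It extends uniquely to $C_b(Y)$, and we write $ub$ for the action of $u\in C_b(Y)$ on $b\in B_e$.

The next lemma lets us check identities in $B_t$ by computing in $B_e$.
One may think of $c^\flat$ as ``$\delta_\tmu\cdot c$''.

\begin{lemma}\label{lem:flat}
For each $t\in G$ there is a unique linear isometry $B_t\to B_e$, $c\mapsto c^\flat$, such that $(h\delta_t\cdot b)^\flat=\theta_\tmu(h)b$ for $h\in C_0(X_t)$ and $b\in B_e$.
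Moreover,
\begin{equation}\label{eq:flat}
(h\delta_s\cdot c)^\flat=\theta_{(sr)^{-1}}(h)\,c^\flat\qquad (h\in C_0(X_s),\ c\in B_r).
\end{equation}
\end{lemma}
\begin{proof}
The elements $h\delta_t\cdot b$ span a dense subspace of $B_t$, and the prescription preserves their inner products:
\[
(h\delta_t\cdot b)^*(h'\delta_t\cdot b')=b^*\bigl(\theta_\tmu(\bar hh')b'\bigr)=(\theta_\tmu(h)b)^*(\theta_\tmu(h')b').
\]
This gives the isometry.
By linearity and continuity it suffices to check \eqref{eq:flat} for $c=g\delta_r\cdot b$, and then both sides equal $\theta_{(sr)^{-1}}(h)\theta_\rmu(g)b$.
\end{proof}

\section{Fixed point algebras}\label{sec:fixed}

\subsection{The commutative case}

Let $E^0_\sigma:=C_c(Y)\cap C_0(X)$, an ideal of $C_b(Y)$.
For $f,g\in E^0_\sigma$ put
\[
[f,g](t):=\Delta(t)^{-1/2}\bar f\,\theta_t(g)\,\delta_t\in A_t .
\]
As a function of $(t,p)\in G\times Y$, the coefficient of $\delta_t$ vanishes off
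\[
K_{f,g}:=\{(t,p)\colon p\in\supp f,\ \tmu p\in\supp g\},
\]
which is compact by properness.
Since $t\mapsto\theta_t(g)$ is norm continuous, $[f,g]\in C_c(\cA_\sigma)$.
The formulas for the involutions give $[f,g]^*=[g,f]$.

\begin{lemma}\label{lem:squares}
For each $f\in E^0_\sigma$ there are $h_n\in E^0_\sigma$ such that $[h_n,f]^**[h_n,f]\to[f,f]$ in $\|\cdot\|_1$.
\end{lemma}
\begin{proof}
The function $N(p):=\int_G|f(\smu p)|^2\,ds$ is $G$-invariant, and $N(p)>0$ whenever $f(p)\ne0$.
It is finite and continuous because, for $p$ in a compact set, the integrands are supported in one compact subset of $G$.
Put $h_n:=(N+1/n)^{-1/2}f$.
Then
\[
[h_n,f](s)^*\,[h_n,f](st)=\Delta(s)^{-1}\theta_\smu(|h_n|^2)\,\Delta(t)^{-1/2}\bar f\,\theta_t(f)\,\delta_t .
\]
Pointwise on $Y$ we have $\int_G\Delta(s)^{-1}\theta_\smu(|h_n|^2)\,ds=N/(N+1/n)$, so \eqref{eq:conv} gives
\[
[f,f]-[h_n,f]^**[h_n,f]=[(1+nN)^{-1}f,\,f].
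\]
The functions $(1+nN)^{-1}|f|$ decrease pointwise to $0$, hence uniformly by Dini's Theorem.
The sections on the right are supported in the projection of $K_{f,f}$ to $G$, so they tend to $0$ in $\|\cdot\|_1$.
\end{proof}

Freeness enters only through the next lemma.

\begin{lemma}\label{lem:SW}
Assume $\sigma$ is free.
Let $f,g\in E^0_\sigma$, let $U\subset G$ be open and let $\psi\in C_c(U)$.
Then the pointwise product $\psi[f,g]$ is a uniform limit of finite sums $\sum_i[f_i,g_i]$, with $f_i,g_i\in E^0_\sigma$, that vanish off $U$.
\end{lemma}
\begin{proof}
Write $K:=K_{f,g}$ and $K_U:=K\cap(U\times Y)$.
For $u,v\in C_c(Y)$ define $u\otimes v\in C(K)$ by $(u\otimes v)(t,p):=u(p)v(\tmu p)$.
By freeness $(t,p)\mapsto(p,\tmu p)$ is injective, so it embeds the compact space $K$ in $Y\times Y$.
Hence, given a point of $K$ and a neighbourhood $W$ of it in $K$, some $u\otimes v$ equals $1$ at that point and vanishes off $W$.

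It follows that the functions $u\otimes v$ vanishing off $K_U$ span a *-subalgebra of $C_0(K_U)$ that separates points and has no common zero.
By the Stone--Weierstrass Theorem, for each $\varepsilon>0$ some finite sum of such functions satisfies
\[
\Bigl|\psi(t)-\sum\nolimits_i(u_i\otimes v_i)(t,p)\Bigr|\le\varepsilon\qquad\text{for all }(t,p)\in K.
\]
The coefficient of $[\bar u_if,v_ig]$ is that of $[f,g]$ multiplied by $u_i\otimes v_i$ on $K$, and both coefficients vanish off $K$.
Thus each $[\bar u_if,v_ig]$ vanishes off $U$, and
\[
\Bigl\|\psi[f,g]-\sum\nolimits_i[\bar u_if,v_ig]\Bigr\|_\infty\le\varepsilon\,\|[f,g]\|_\infty.\qedhere
\]
\end{proof}

\subsection{The module of a weakly proper Fell bundle}

Following \cite{Fe21}, set
\[
E^0_\cB:=\{ub\colon u\in C_c(Y),\ b\in B_e\}.
\]
Any finitely many elements of $E^0_\cB$ are fixed by a common $w\in C_c(Y)$, so $E^0_\cB$ is a subspace of $B_e$.
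Every $x\in E^0_\cB$ has the form $fa$ with $f\in E^0_\sigma$ and $a\in B_e$.
Indeed, the Cohen--Hewitt Theorem gives $x=ha$ with $h\in C_0(X)$, and then $x=wx=(wh)a$.
Below, $x=fa$ and $y=gb$ always denote factorizations of this kind.

For $f\in E^0_\sigma$ and $y=gb\in E^0_\cB$ define $(L_fy)(t):=[f,g](t)\cdot b$.
Then $L_fy\in C_c(\cB)$ by Definition \ref{def:wp}(3), and
\begin{equation}\label{eq:L}
(L_fy)(t)^\flat=\Delta(t)^{-1/2}\theta_\tmu(\bar f)\,y .
\end{equation}
As $\flat$ is injective, $L_fy$ does not depend on the factorization of $y$, and it is linear in $y$.

\begin{lemma}\label{lem:sections}
For each $t\in G$, the values $(L_fy)(t)$ span a dense subspace of $B_t$.
For each $k\in C_c(\cB)$, the function $k^\flat\colon G\to B_e$, $t\mapsto k(t)^\flat$, is continuous.
\end{lemma}
\begin{proof}
Every $h\in C_c(X_t)$ equals $\bar f\theta_t(g)$, where $f=\bar h$ and $g\in C_c(X)$ is $1$ on $\tmu\supp h$.
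So the first claim follows from Lemma \ref{lem:action}.

Given $k$, $t$ and $\varepsilon>0$, we can therefore choose a finite sum $l$ of sections $L_fy$ with $\|k(t)-l(t)\|<\varepsilon$.
Then $\|k^\flat(s)-l^\flat(s)\|=\|k(s)-l(s)\|<\varepsilon$ for $s$ near $t$, and $l^\flat$ is continuous by \eqref{eq:L}.
Hence $k^\flat$ is continuous at $t$.
\end{proof}

For $a,b\in B_e$ define
\[
\Phi_{a,b}\colon C_c(\cA_\sigma)\to C_c(\cB),\qquad \Phi_{a,b}(m)(t):=a^*(m(t)\cdot b).
\]
This linear map commutes with multiplication by functions in $C_c(G)$, and it satisfies
\begin{equation}\label{eq:Phi}
\|\Phi_{a,b}(m)(t)\|\le\|a\|\|b\|\|m(t)\|,\qquad \Phi_{a,b}(m)^*=\Phi_{b,a}(m^*).
\end{equation}

\begin{proposition}\label{prop:module}
For $x=fa$ and $y=gb$ in $E^0_\cB$ and $k\in C_c(\cB)$, the formulas
\[
\laa x,y\raa:=\Phi_{a,b}([f,g])=a^*L_fy,\qquad y\diamond k:=\int_G\Delta(r)^{-1/2}(yk(r))^\flat\,dr
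\]
define a sesquilinear map $E^0_\cB\times E^0_\cB\to C_c(\cB)$ and a bilinear map $E^0_\cB\times C_c(\cB)\to E^0_\cB$.
They have the following properties.
\begin{enumerate}
\item $\laa x,y\raa^*=\laa y,x\raa$, and $\laa x,x\raa=0$ only if $x=0$.
\item $\laa x,y\diamond k\raa=\laa x,y\raa*k$, and $(y\diamond k)\diamond l=y\diamond(k*l)$ for $l\in C_c(\cB)$.
\item $\laa x,x\raa$ is a $\|\cdot\|_1$-limit of elements $k_n^**k_n$ with $k_n\in C_c(\cB)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The section $a^*L_fy$ depends on $(g,b)$ only through $y$, and does so linearly.
By \eqref{eq:Phi} its adjoint is $b^*L_gx$, which depends on $(f,a)$ only through $x$.
Together with $\laa x,x\raa(e)=x^*x$, this shows that the inner product is well defined, is sesquilinear and satisfies (1).

The integrand of $y\diamond k$ has compact support and is continuous by Lemma \ref{lem:sections}.
By \eqref{eq:flat} with $s=e$,
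\begin{equation}\label{eq:yk}
(yk(r))^\flat=\theta_\rmu(g)\,(bk(r))^\flat .
\end{equation}
So $y\diamond k$ is fixed by any $w\in C_c(Y)$ equal to $1$ on the compact set $(\supp k)^{-1}\supp g$, and therefore lies in $E^0_\cB$.
Bilinearity is clear.

For (2), equations \eqref{eq:flat} and \eqref{eq:yk} give
\[
\bigl((L_fy)(t\rmu)k(r)\bigr)^\flat=\bigl([f,g](t\rmu)\cdot(bk(r))\bigr)^\flat=\Delta(t\rmu)^{-1/2}\theta_\tmu(\bar f)\,(yk(r))^\flat .
\]
Multiply by $\Delta(r)^{-1}$ and integrate in $r$.
By \eqref{eq:conv} and \eqref{eq:L}, the result is
\[
\bigl((L_fy)*k\bigr)(t)^\flat=\Delta(t)^{-1/2}\theta_\tmu(\bar f)\,(y\diamond k)=\bigl(L_f(y\diamond k)\bigr)(t)^\flat .
\]
Thus $(L_fy)*k=L_f(y\diamond k)$, and multiplying on the left by $a^*$ gives the first identity.
It implies that $z:=(y\diamond k)\diamond l-y\diamond(k*l)$ satisfies $\laa z,z\raa=0$, so $z=0$.

For (3), take $h_n$ from Lemma \ref{lem:squares} and put $k_n:=L_{h_n}x$, so that $k_n(s)=[h_n,f](s)\cdot a$.
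Since $(\alpha\cdot a)^*(\beta\cdot a)=a^*(\alpha^*\beta\cdot a)$ for $\alpha,\beta\in\cA_\sigma$, \eqref{eq:conv} yields
\[
k_n^**k_n=\Phi_{a,a}\bigl([h_n,f]^**[h_n,f]\bigr).
\]
By \eqref{eq:Phi} this tends to $\Phi_{a,a}([f,f])=\laa x,x\raa$ in $\|\cdot\|_1$.
\end{proof}

\begin{remark}\label{rem:same}
This is the module of \cite{Fe21}.
The inner product is given there by the same formula.
The action is given by the same integral, with $\lim_i u_i\delta_\rmu\cdot c$ in place of $c^\flat$, where $c=yk(r)$ and $\{u_i\}$ is an approximate unit of $C_0(X_\rmu)$.
For $c=h\delta_r\cdot b$ that limit is $\lim_i u_i\theta_\rmu(h)b=c^\flat$, and by Lemma \ref{lem:action} the equality extends to all $c\in B_r$.
\end{remark}

\subsection{The Morita equivalence}

Let $\mu$ be an \emph{exotic} C*-norm on $C_c(\cB)$, that is, one lying between the reduced and the universal norm, both included.
Write $C^*_\mu(\cB)$ for the completion.
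All we use about $\mu$ is that $\mu\le\|\cdot\|_1$.
With Proposition \ref{prop:module}(3), this gives $\laa x,x\raa\ge0$ in $C^*_\mu(\cB)$.

We need two general facts.
An inner product module over a dense *-subalgebra of a C*-algebra $D$, with positivity understood in $D$, completes to a Hilbert $D$-module \cite[Lemma 2.16]{RW98}.
A Hilbert $D$-module $E$ whose inner products span a dense subspace of $D$ is a $\bK(E)$--$D$ equivalence bimodule, where $\bK(E)$ denotes the compact operators \cite[Proposition 3.8]{RW98}.

\begin{definition}[\cite{Fe21}]
Let $E^\mu_\cB$ be the Hilbert $C^*_\mu(\cB)$-module obtained by completing $E^0_\cB$.
The \emph{$\mu$-fixed point algebra} is $\bF^\mu_\cB:=\bK(E^\mu_\cB)$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\cB$ be weakly proper with respect to a free and proper partial action $\sigma$, and put $I_\cB:=\spn\{\laa x,y\raa\colon x,y\in E^0_\cB\}$.
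If $k\in C_c(\cB)$ and $U\subset G$ is an open set containing $\supp k$, then $k$ is a uniform limit of elements of $I_\cB$ that vanish off $U$.

Consequently $I_\cB$ is dense in $C_c(\cB)$ for the inductive limit topology, and $E^\mu_\cB$ is an $\bF^\mu_\cB$--$C^*_\mu(\cB)$ equivalence bimodule for every exotic C*-norm $\mu$.
\end{theorem}
\begin{proof}
Let $J$ be the subspace of $C_c(\cB)$ consisting of the uniform limits of elements of $I_\cB$ that vanish off $U$.
Applying $\Phi_{a,b}$ to the approximations of Lemma \ref{lem:SW}, and using \eqref{eq:Phi}, we get $\psi\laa fa,gb\raa\in J$ for all $\psi\in C_c(U)$.
Hence $C_c(U)I_\cB\subset J$.

Fix $\varepsilon>0$.
For each $t$, the values $\laa fa,y\raa(t)=a^*(L_fy)(t)$ span a dense subspace of $\cspn B_eB_t=B_t$, by Lemma \ref{lem:sections}.
So near any point of $G$ some element of $I_\cB$ is within $\varepsilon$ of $k$.
By compactness, there are open sets $V_1,\dots,V_n\subset U$ covering $\supp k$ and $k_1,\dots,k_n\in I_\cB$ with $\|k(t)-k_j(t)\|<\varepsilon$ for $t\in V_j$.
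Choose $\psi_j\in C_c(V_j)$ with $\psi_j\ge0$, $\sum_j\psi_j\le1$, and $\sum_j\psi_j=1$ on $\supp k$.
Then $\sum_j\psi_jk_j\in J$ and
\[
\Bigl\|k-\sum\nolimits_j\psi_jk_j\Bigr\|_\infty=\Bigl\|\sum\nolimits_j\psi_j(k-k_j)\Bigr\|_\infty\le\varepsilon .
\]
Thus $k\in J$, which is the first claim.

Taking $U$ relatively compact, we obtain a sequence in $I_\cB$ that converges to $k$ uniformly, with supports in one compact set.
It converges in the inductive limit topology, hence in $\|\cdot\|_1$ and in $\mu$.
So $I_\cB$ is dense in $C^*_\mu(\cB)$, and $E^\mu_\cB$ is an equivalence bimodule.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab03}
F.~Abadie, \emph{Enveloping actions and Takai duality for partial actions}, J. Funct. Anal. \textbf{197} (2003), 14--67.

\bibitem{BE14}
A.~Buss and S.~Echterhoff, \emph{Universal and exotic generalized fixed-point algebras for weakly proper actions and duality}, Indiana Univ. Math. J. \textbf{63} (2014), 1659--1701; arXiv:1304.5697.

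\bibitem{EE11}
S.~Echterhoff and H.~Emerson, \emph{Structure and K-theory of crossed products by proper actions}, Expo. Math. \textbf{29} (2011), 300--344; arXiv:1012.5214.

\bibitem{El00}
D.~A. Ellwood, \emph{A new characterisation of principal actions}, J. Funct. Anal. \textbf{173} (2000), 49--60.

\bibitem{Ex97}
R.~Exel, \emph{Twisted partial actions: a classification of regular C*-algebraic bundles}, Proc. London Math. Soc. (3) \textbf{74} (1997), 417--443.

\bibitem{FD88}
J.~M.~G. Fell and R.~S. Doran, \emph{Representations of *-algebras, locally compact groups, and Banach *-algebraic bundles}, Vols.~1 and 2, Academic Press, 1988.

\bibitem{Fe21}
D.~Ferraro, \emph{Fixed-point algebras for weakly proper Fell bundles}, New York J. Math. \textbf{27} (2021), 943--980. We follow the version arXiv:2009.01071.

\bibitem{Gr77}
P.~Green, \emph{C*-algebras of transformation groups with smooth orbit space}, Pacific J. Math. \textbf{72} (1977), 71--97.

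\bibitem{HRW05}
A.~an Huef, I.~Raeburn and D.~P. Williams, \emph{A symmetric imprimitivity theorem for commuting proper actions}, Canad. J. Math. \textbf{57} (2005), 983--1011; arXiv:math/0202046.

\bibitem{RW98}
I.~Raeburn and D.~P. Williams, \emph{Morita equivalence and continuous-trace C*-algebras}, Math. Surveys Monogr. \textbf{60}, Amer. Math. Soc., 1998.

\bibitem{Rf82}
M.~A. Rieffel, \emph{Applications of strong Morita equivalence to transformation group C*-algebras}, Proc. Sympos. Pure Math. \textbf{38}, Part 1, Amer. Math. Soc., 1982, 299--310.

\bibitem{Rf90}
M.~A. Rieffel, \emph{Proper actions of groups on C*-algebras}, in: Mappings of operator algebras, Progr. Math. \textbf{84}, Birkh\"auser, 1990, 141--182.

\bibitem{Su25}
S.~Sundar, \emph{Notes on C*-algebras}, arXiv:2505.17456, 2025.

\end{thebibliography}

\end{document}
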